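\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\mathbin\upharpoonright}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathfrak{U}_\kappa}
\newcommand{\rk}{\leq_{\mathrm{RK}}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
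\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\id}{id}

\title[Towers and the Rudin-Keisler order]{Towers of ultrafilters and upper bounds in the Rudin-Keisler order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E45, 03E55}
\keywords{Rudin-Keisler order, Mitchell order, Prikry-type forcing.}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Hayut and Poveda. For infinite $\lambda\leq\kappa$, the $\lambda^+$-directedness of the Rudin-Keisler order on the $\kappa$-complete ultrafilters over a measurable cardinal $\kappa$ is equiconsistent with $o(\kappa)=\lambda^+$. Both directions are derived from the basic properties of the core model. For $\lambda=\kappa$ the exact strength is thus $o(\kappa)=\kappa^+$. We show that the hypothesis $o(\kappa)=\kappa$, which the original statement also offers for this case, is too weak.
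\end{abstract}

\maketitle

\section{Introduction}

This paper is about upper bounds in the Rudin-Keisler order. For ultrafilters $D$ and $E$ one writes $D\rk E$ when $D$ is the image of $E$ under a map between the underlying sets. Fix a measurable cardinal $\kappa$ and let $\UU$ be the set of non-principal $\kappa$-complete ultrafilters on $\kappa$. The order $\langle\UU,\rk\rangle$ is \emph{$\lambda^+$-directed} if every family of at most $\lambda$ members of $\UU$ has an upper bound in $\UU$.

Finitely many ultrafilters are bounded by their product, but infinitely many need not be bounded at all. In $L[U]$, for instance, the finite powers of $U$ have no upper bound. At the other extreme, Kunen and Comfort--Negrepontis obtained upper bounds for all families of size $2^\kappa$ when $\kappa$ is $\kappa$-compact (see \cite[\S1]{HP26} for the history). This suggests the following.

\begin{question*}
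Which large cardinals are needed to make $\langle\UU,\rk\rangle$ $\lambda^+$-directed?
\end{question*}

Hayut and Poveda gave an answer in terms of the Mitchell order, first for $\lambda=\aleph_0$ \cite{HP22} and then in general \cite{HP26}. We give a new proof of it.

\begin{MAIN}
For infinite cardinals $\lambda\leq\kappa$, the following are equiconsistent over $\mathrm{ZFC}$:
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is measurable and $\langle\UU,\rk\rangle$ is $\lambda^+$-directed.
\item[$(\beth)$] $\kappa$ is measurable and $o(\kappa)=\lambda^+$.
\end{enumerate}
\end{MAIN}

The two directions, in precise form, are Theorems~\ref{thm:upper} and~\ref{thm:lower}.

The case $\lambda=\kappa$ needs a comment. In \cite{HP26}, $\kappa^+$-directedness is matched with $o(\kappa)=\kappa^+$ in Corollary~7.3, but with $o(\kappa)=\kappa$ in a parenthetical clause of the Main Theorem. We prove the first version. We do not prove the second, because it is false unless both theories are inconsistent: $\kappa^+$-directedness yields a transitive set model with a measurable $\alpha$ such that $o(\alpha)=\alpha$ (Corollary~\ref{cor:false}).

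\smallskip

The plan of the forcing argument is that of Hayut and Poveda. One iterates Prikry-type posets with non-stationary support over the core model, and shows that the ultrafilters of the extension are available at stage $\kappa$ of the image of the iteration under a normal ultrapower. The generic sequence added at that stage then defines an upper bound. This way of turning generic sequences into ultrafilters goes back to Gitik \cite{G86,G88}. Our proof is shorter because of two changes.

The first concerns the posets. We force with a \emph{tower}, a transfinite system of ultrafilters obeying one associativity law. This law gives the Prikry property in a few lines, and it is also exactly what the next level of the tower inherits from the forcing. A lottery sum, as in Hamkins \cite{Ham}, picks the tower at each stage. This replaces the fast function, the codes, the $\ell$-order and the recursively defined Gluing Poset of \cite[\S5]{HP26}.

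The second concerns the ultrafilters of the extension, which \cite[\S6]{HP26} classifies in the Coding Lemma. We show only that each of them belongs to $\Ult(V,U)[G]$ for some normal measure $U$. This takes one induction on the coordinates of the image forcing. It needs no universal iteration, no comparison of iterations and no covering argument. The Gluing Property is not used either.

Several other ingredients are borrowed. Fusion with non-stationary support is due to Friedman--Magidor \cite{FM} and, for Prikry-type iterations, to Ben-Neria--Unger \cite{BU}. Its use along iterated ultrapowers has precedents in \cite{GK}, \cite[\S6]{HP22} and \cite{Kap}. The lower bound rests on recovering a measure from a sequence of indiscernibles. That idea is due to Mitchell, and is used in this context in \cite{G93}, \cite[\S7]{HP22} and \cite[\S6.3]{HP26}. What we add to it is a step through ordinals of cofinality $\kappa$. Apart from textbook material, the only result used without proof is Theorem~\ref{thm:K}.

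\smallskip

After the preliminaries in \S\ref{sec:prelim}, we define the forcing in \S\ref{sec:poset} and study the ultrafilters of the extension in \S\ref{sec:capture}. The two halves of the Main Theorem are proved in \S\ref{sec:upper} and \S\ref{sec:lower}, and \S\ref{sec:open} records two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrafilters}
Ultrafilters on sets of size $\kappa$ are identified with their copies on $\kappa$. The \emph{$D$-limit} of ultrafilters $W_x$ is $\{X\mid\{x\mid X\in W_x\}\in D\}$. Their \emph{$D$-sum} is $\{X\mid\{x\mid\{y\mid(x,y)\in X\}\in W_x\}\in D\}$. We call $a$ a \emph{seed for $D$} via $j$ if $D=\{X\mid a\in j(X)\}$. If $D\rk E$ then $D$ has a seed via the ultrapower embedding $j_E$.

\subsection{Inner model theory}
An \emph{iteration} of a model is a linear iterated ultrapower by normal measures. It is \emph{normal} if its critical points increase. We use the hypothesis
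\begin{equation}\label{H}\tag{$\mathscr H$}
\text{no inner model satisfies }\exists\alpha\,(o(\alpha)=\alpha^{++}).
\end{equation}

\begin{theorem}[Mitchell \cite{M84,M10}]\label{thm:K}
Under \eqref{H} there is a definable inner model $\K$, the core model, with the following properties.
\begin{enumerate}
\item $\K$ is unchanged by set forcing and satisfies $\mathrm{GCH}$ and $V=\K$. Its normal measures on any cardinal are well-ordered by the Mitchell order, and all its iterations are well-founded.
\item Every elementary embedding of $\K$ into a transitive class is the map of a normal iteration of $\K$.
\item If $\kappa$ is measurable then $(\kappa^+)^\K=\kappa^+$ and $o^\K(\kappa)\geq o(\kappa)$.
\end{enumerate}
\end{theorem}

By (2), a normal $\K$-ultrafilter with well-founded ultrapower belongs to $\K$, since it is the first measure of the resulting iteration.

Call an iteration \emph{short} if it is finite and each critical point lies between $\kappa$ and the current image of $\kappa$, inclusive. The next fact is standard.

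\begin{lemma}\label{lem:support}
Let $j\colon V\to M$ be a possibly external iteration with critical points $\geq\kappa$, and let $x\in j(V_{\kappa+\omega})$. There are a short iteration $\iota\colon V\to N$ and an elementary $k\colon N\to M$ such that $j=k\circ\iota$ and $x\in\ran(k)$.
\end{lemma}

\begin{proof}
Induct on the length. At a limit, or after a step whose critical point exceeds the image of $\kappa$, the set $x$ comes from an earlier model. Otherwise $x=[f]_U$, where $U$ is the last measure used. Apply the induction hypothesis to $(f,U)$, obtaining $k$ with $k(\bar U)=U$. Append the ultrapower by $\bar U$, and send $[g]_{\bar U}$ to $[k(g)]_U$.
\end{proof}

\section{The Tower Poset}\label{sec:poset}

\subsection{Towers}
Let $\alpha$ be inaccessible. A \emph{node} is a sequence $t\in\alpha^{<\alpha}$, and $\lh(t)$ is its length.

\begin{definition}\label{def:tower}
A \emph{tower on $\alpha$ of height $\delta<\alpha$} is a family
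$$c=\langle W_{s,\xi}\mid s\text{ a node},\ \lh(s)<\xi<\delta\rangle$$
with the following properties.
\begin{enumerate}
\item $W_{s,\xi}$ is an $\alpha$-complete ultrafilter on $\alpha^\xi$ concentrating on extensions of $s$. It is non-principal if $\xi=\lh(s)+1$.
\item If $\lh(s)<\xi<\eta<\delta$, then $W_{s,\eta}$ is the $W_{s,\xi}$-limit of the $W_{t,\eta}$.
\end{enumerate}
We write $A\in W_{s,\xi}$ for $A\cap\alpha^\xi\in W_{s,\xi}$. A set is \emph{$c$-large} if it belongs to every $W_{s,\xi}$.
\end{definition}

An intersection of fewer than $\alpha$ many $c$-large sets is $c$-large. By (1) and (2), restriction projects $W_{s,\eta}$ onto $W_{s,\xi}$. Hence, by $\alpha$-completeness:
\begin{equation}\label{eq:segments}
\parbox{0.82\textwidth}{if $A\in W_{s,\xi}$ for all $\xi\in(\lh(s),\eta]$, then $W_{s,\eta}$-almost every $t$ has $t\rest\xi\in A$ for all such $\xi$.}
\end{equation}

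The next poset is a transfinite form of tree Prikry forcing \cite[\S1]{G10}.

\begin{definition}
Let $c$ have limit height $\delta$. A condition in $\QQ(c)$ is a set $T\s\alpha^{<\delta}$ with a $\s$-least element, its \emph{root}, such that $T\in W_{t,\xi}$ whenever $t\in T$ and $\lh(t)<\xi<\delta$. Put $T'\leq T$ if $T'\s T$, and $T'\leq^*T$ if in addition the roots agree. A node $s$ \emph{accepts} a statement $\varphi$ if some condition with root $s$ forces $\varphi$.
\end{definition}

For $t\in T$, the set $T_t=\{u\in T\mid t\s u\}$ is a condition with root $t$. So the union of the roots in a generic filter is a function $b\colon\delta\to\alpha$, the \emph{generic branch}. By non-principality its range is cofinal in $\alpha$.

\begin{lemma}\label{lem:Q}
Let $c$ be a tower of limit height $\delta$, and let $\lh(s)<\xi<\delta$.
\begin{enumerate}
\item An intersection of fewer than $\alpha$ conditions with root $s$ is a condition.
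\item If $A$ is $c$-large, then $b\rest\eta\in A$ for all sufficiently large $\eta<\delta$.
\item $s$ accepts $\varphi$ if and only if $W_{s,\xi}$-almost every $t$ accepts $\varphi$.
\item $s$ accepts exactly one of $\varphi$ and $\neg\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate. For (2), given $T$ with root $s$, keep those $t\in T$ with $t\rest\eta\in A$ for all $\eta\in(\lh(s),\lh(t)]$. By \eqref{eq:segments} the result is a condition, and it forces the conclusion.

(3) The conditions $T_t$ give the forward direction. Conversely, suppose that $B\in W_{s,\xi}$ consists of extensions $t\in\alpha^\xi$ of $s$, each the root of a condition $T^t$ forcing $\varphi$. By Definition~\ref{def:tower}(2),
$$\textstyle T=\{u\supseteq s\mid\lh(u)<\xi,\ B\in W_{u,\xi}\}\cup\bigcup_{t\in B}T^t$$
is a condition with root $s$. Every extension of $T$ whose root has length at least $\xi$ is contained in some $T^t$. So $T$ forces $\varphi$.

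(4) By (1), $s$ does not accept both. If it accepts neither, then by (3) the nodes $t\supseteq s$ accepting neither form a condition. No extension of this condition decides $\varphi$, which is absurd.
\end{proof}

\subsection{The iteration}

\begin{setup}
Until the end of \S\ref{sec:upper} we assume \eqref{H}, $V=\K$, and $o(\kappa)=\lambda^+$, where $\omega\leq\lambda\leq\kappa$. A \emph{stage} is an inaccessible $\alpha<\kappa$, required to be above $\lambda$ if $\lambda<\kappa$.
\end{setup}

We define $\PP_\beta$ by recursion on $\beta\leq\kappa$. A condition is a function $p$ whose domain is a set of stages below $\beta$ that is non-stationary in every inaccessible. Each $p(\alpha)$ is a $\PP_\alpha$-name for a member of $\dot\QQ_\alpha$, taken from a fixed full set of names of least rank. Put $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q\rest\alpha\forces q(\alpha)\leq p(\alpha)$ for all $\alpha\in\dom(p)$, with $\leq^*$ in place of $\leq$ for all but finitely many $\alpha$. Put $q\leq^*p$ if $\dom(q)\supseteq\dom(p)$ and the \emph{empty} condition forces $q(\alpha)\leq^*p(\alpha)$ for all $\alpha\in\dom(p)$. Thus $\leq^*$ is a coordinatewise order.

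In $V[G_\alpha]$, the poset $\QQ_\alpha$ is the disjoint union of a one-point poset and the posets $\QQ(c)$, for all \emph{reflecting} towers $c$ on $\alpha$ of limit height. If the generic filter chooses $\QQ(c)$ we call $\alpha$ \emph{active}, and we write $c_\alpha$ for $c$ and $b_\alpha$ for the generic branch. Reflection is defined from the earlier stages.

\begin{definition}
Work in $V[G_\alpha]$, where $\alpha\leq\kappa$. For a set of nodes $A$ and for $C\s\alpha$, let $R(A,C)$ consist of all nodes of successor length, together with all $b_\nu$ such that $\nu\in C$ is active and $A$ has a $c_\nu$-large subset in $V[G_\nu]$. A tower $c$ on $\alpha$ is \emph{reflecting} if $R(A,C)$ is $c$-large whenever $A$ is $c$-large and $C\in V$ is club in $\alpha$.
\end{definition}

Let $\PP=\PP_\kappa$. For an interval $I$, let $\PP_I$ be the set of conditions with domain contained in $I$. A subset of $\PP_I$ is \emph{$*$-dense} if it is dense and open for $\leq^*$. The size and rank of $\PP_\alpha$ are below the least inaccessible greater than $\alpha$. If $\chi$ is the least inaccessible $\geq\gamma$, then $\leq^*$-decreasing sequences in $\PP_{[\gamma,\beta)}$ of length less than $\chi$ have coordinatewise lower bounds. Hence an intersection of fewer than $\chi$ many $*$-dense sets is $*$-dense. We refer to this as \emph{closure}.

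The next two lemmas are the usual Prikry and fusion lemmas \cite{G86,BU}. We include proofs since our conventions differ slightly. Say that $q\in\PP_{[\gamma,\beta)}$ \emph{reduces $\varphi$ to $\gamma$} if $u\cup q$ decides $\varphi$ for densely many $u\in\PP_\gamma$.

\begin{lemma}\label{lem:prikry}
Let $\gamma\leq\beta\leq\kappa$ and let $\varphi$ be a $\PP_\beta$-statement. The conditions reducing $\varphi$ to $\gamma$ are $*$-dense in $\PP_{[\gamma,\beta)}$.
\end{lemma}

\begin{proof}
Fix $p\in\PP_{[\gamma,\beta)}$. For $\psi\in\{\varphi,\neg\varphi\}$ and $\gamma\leq\alpha\leq\beta$, let $E^\psi_\alpha$ be the open set of $u\in\PP_\alpha$ such that $u\cup q\forces\psi$ for some $q\leq^*p\rest[\alpha,\beta)$ in $\PP_{[\alpha,\beta)}$. Witnesses $q_u$ for the members $u$ of an antichain can be mixed into one witness $q$. Indeed, the union of their domains is a legitimate domain, by the size of $\PP_\alpha$. Let $q(\nu)$ name $q_u(\nu)$ when $u\in\dot G$ and $\nu\in\dom(q_u)$. Otherwise let it name $p(\nu)$, or the one-point option if $\nu\notin\dom(p)$.

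It follows that a condition forcing that $\dot G$ meets $E^\psi_\alpha$ is itself in $E^\psi_\alpha$. It also follows that we need only show that $E^\varphi_\gamma\cup E^{\neg\varphi}_\gamma$ is dense.

By Lemma~\ref{lem:Q}(4), choose $p^*\leq^*p$ with the same domain such that each $p^*(\nu)$ is forced to decide, for both $\psi$, whether $\dot G$ meets $E^\psi_{\nu+1}$. Given $u\in\PP_\gamma$, take $r\leq u\cup p^*$ in $\PP_\beta$ forcing some $\psi$. Let $\alpha\geq\gamma$ be least with $r\rest\alpha\in E^\psi_\alpha$, and suppose that $\alpha>\gamma$.

If $r$ extends $p^*$ directly throughout some interval $[\alpha',\alpha)$ with $\gamma\leq\alpha'<\alpha$, then after replacing $r$ by an equivalent condition we have $r\rest[\alpha',\alpha)\leq^*p\rest[\alpha',\alpha)$. So $r\rest\alpha'\in E^\psi_{\alpha'}$, against minimality. Since only finitely many coordinates are extended non-directly, we conclude that $\alpha=\nu+1$ with $\nu\in\dom(p)$. Now $r\rest\nu\cup\{(\nu,p^*(\nu))\}$ forces that $\dot G$ meets $E^\psi_{\nu+1}$, so it lies in that set. Hence $r\rest\nu\in E^\psi_\nu$, a contradiction.
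\end{proof}

By this lemma and closure, if $\alpha\leq\kappa$ is inaccessible then every subset of $\nu<\alpha$ in $V[G_\alpha]$ lies in $V[G_{\nu+1}]$. In particular, \emph{the nodes of a tower on $\alpha$ have names in $V_\alpha$}. Likewise, $\PP$ adds no subsets of $\lambda^+$ if $\lambda<\kappa$.

\begin{lemma}\label{lem:fusion}
Let $\gamma<\mu\leq\kappa$ with $\mu$ inaccessible, and let $D_\nu\s\PP_{(\nu,\mu)}$ be $*$-dense for each $\nu<\mu$. The set of $q\in\PP_{[\gamma,\mu)}$ such that $q\rest(\nu,\mu)\in D_\nu$ for club many $\nu$ is $*$-dense.
\end{lemma}

\begin{proof}
Given $p_0$, build a $\leq^*$-decreasing sequence $\langle p_\xi\mid\xi\leq\mu\rangle$, clubs $C_\xi\s\mu\setminus\gamma$ disjoint from $\dom(p_\xi)$, and a continuous increasing sequence of ordinals $\nu_\xi$. For non-limit $\xi$ choose $\nu_\xi\in\bigcap_{\eta\leq\xi}C_\eta$. Let $p_{\xi+1}$ agree with $p_\xi$ on $\nu_\xi+1$ and satisfy $p_{\xi+1}\rest(\nu_\xi,\mu)\in D_{\nu_\xi}$.

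At a limit $\xi$ take the union of the domains. The conditions have stabilized on each proper initial segment of $\nu_\xi$, the point $\nu_\xi$ is in no domain, and above it we use closure. The domain is non-stationary in $\nu_\xi$ if this is inaccessible, since it omits every $\nu_\eta$. Then $q=p_\mu$ is as required.
\end{proof}

\section{Capturing the ultrafilters of the extension}\label{sec:capture}

Fix a generic $G\s\PP$. For $\zeta<\lambda^+$ let $j_\zeta\colon V\to M_\zeta$ be the ultrapower by the normal measure $U_\zeta$ on $\kappa$ of order $\zeta$, and let $N_\zeta=j_\zeta(V_\kappa)$. This is a transitive model of $\mathrm{ZFC}$ containing $\PP$. If $\zeta<\zeta'$, then $M_{\zeta'}$ contains $U_\zeta$ and is closed under $\kappa$-sequences. So it computes $j_\zeta\rest M_{\zeta'}$, and $N_\zeta\in N_{\zeta'}$.

\begin{definition}
A set is \emph{captured} if it belongs to $N_\zeta[G]$ for some $\zeta<\lambda^+$.
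\end{definition}

\begin{lemma}[Capturing Lemma]\label{lem:capture}
In $V[G]$, every member of $\UU$ is captured.
\end{lemma}

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:interval}
Let $\iota\colon V\to N$ be a short iteration and let $\beta\leq\iota(\kappa)$ be a limit ordinal. There is $\gamma<\beta$ such that every $*$-dense subset of $\iota(\PP)_{[\gamma,\beta)}$ in $N$ contains $\iota(p)\rest[\gamma,\beta)$ for some $p\in G$. If $\iota=j_\zeta$ and $\beta=j_\zeta(\kappa)$, one can take $\gamma=\kappa+1$.
\end{lemma}

\begin{proof}
Call such an interval \emph{covered} by $\iota$. Subintervals of covered intervals are covered, and $[0,\kappa)$ is covered by the identity since $G$ is generic. Assume the lemma for $\iota$, and let $i$ be the ultrapower of $N$ by a normal measure $U$ on $\mu\leq\iota(\kappa)$. We prove it for $i\circ\iota$.

If $\beta\leq\mu$, the same $\gamma$ works, because $i(q)\rest\mu=q\rest\mu$.

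If $\mu<\beta\leq i(\mu)$, it suffices to cover $(\mu,i(\mu))$. A $*$-dense set for this interval has the form $D=[\nu\mapsto D_\nu]_U$, with $D_\nu$ $*$-dense in $\iota(\PP)_{(\nu,\mu)}$. Some $[\gamma,\mu)$ is covered by $\iota$. So Lemma~\ref{lem:fusion} gives $p\in G$ with $\iota(p)\rest(\nu,\mu)\in D_\nu$ on a club of $N$. By normality, $i(\iota(p))\rest(\mu,i(\mu))\in D$.

If $\beta>i(\mu)$, let $\bar\beta$ be least with $i(\bar\beta)\geq\beta$. It is a limit ordinal above $\mu$, so some $[\gamma,\bar\beta)$ with $\gamma>\mu$ is covered by $\iota$. A $*$-dense set $[\nu\mapsto D_\nu]_U$ for $[i(\gamma),i(\bar\beta))$ includes $i(\bigcap_{\nu<\mu}D_\nu)$, and this intersection is $*$-dense by closure. Thus $[i(\gamma),\beta)$ is covered by $i\circ\iota$.
\end{proof}

Write $i=j_\zeta$. Let $g$ be generic over $V[G]$ for one of the summands that $i(\PP)$ offers at stage $\kappa$ in $M_\zeta[G]$. For $p\in G$ we have $i(p)\rest(\kappa+1)=p$. So the conditions $u\cup i(p)\rest(\kappa,i(\kappa))$, with $u\in G*g$ and $p\in G$, generate a filter $H_g$ on $i(\PP)$ that includes $i[G]$. Write $H_g\forces\varphi$ if some member of $H_g$ forces $\varphi$ over $M_\zeta$. If $\varphi(\dot x)$ holds in $V[G]$, then $H_g\forces\varphi(i(\dot x))$.

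\begin{lemma}\label{lem:lift}
Let $\Phi\in V$ be a set of at most $\kappa$ many $i(\PP)$-statements. In a further extension there is an $M_\zeta$-generic $H'\supseteq G*g$ such that each $\varphi\in\Phi$ holds in $M_\zeta[H']$ if and only if $H_g\forces\varphi$.

Consequently, if $H_g\forces\dot a\in i(\dot Z)$, then $\{X\s Z\mid H_g\forces\dot a\in i(\dot X)\}$ is an ultrafilter on $\mathcal P(Z)^{V[G]}$ which is $\kappa$-complete for sequences in $V[G]$.
\end{lemma}

\begin{proof}
We have $\Phi\in M_\zeta$. By closure and Lemmas~\ref{lem:prikry} and~\ref{lem:interval}, there is $p\in G$ such that $i(p)\rest(\kappa,i(\kappa))$ reduces all of $\Phi$ to $\kappa+1$. Take any generic $H'\supseteq G*g$ containing $i(p)$. Each $\varphi\in\Phi$ is then decided by a member of $H'\cap H_g$. For the last assertion, given a partition $\langle X_\nu\mid\nu<\mu\rangle$ of $Z$ with $\mu<\kappa$, use the statements $\dot a\in i(\dot X_\nu)$ and $\dot a\in\bigcup_{\nu<\mu}i(\dot X_\nu)$.
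\end{proof}

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}
\item In $V[G]$, $\kappa$ is measurable, and $\kappa^+$, $\lambda$ and $\lambda^+$ are preserved.
\item $H(\kappa^+)^{V[G]}\s N_\zeta[G]$ for all $\zeta$.
\item Every $\lambda$-sequence in $V[G]$ of captured sets is captured.
\item If $\iota$ is short and $a\in\iota(V_\kappa)$, then $\{X\in\mathcal P(V_\kappa)^V\mid a\in\iota(X)\}$ is captured.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the one-point summand, so that $H_g\in V[G]$. Lemma~\ref{lem:lift} with $\dot a=\check\kappa$ shows that $\kappa$ is measurable. Then $\kappa^+$ is preserved by Theorem~\ref{thm:K}(3), and (1) follows. Given $X\s\kappa$, take $p$ as in the last proof for the statements $\check\xi\in i(\dot X)$, $\xi<\kappa$. Then $\xi\in X$ if and only if $u\cup i(p)\rest(\kappa,i(\kappa))$ forces $\check\xi\in i(\dot X)$ for some $u\in G*g$. So $X\in M_\zeta[G]$, which gives (2).

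(3) The terms lie in a single $N_\zeta[G]$. So they have names $j_\zeta(f_\nu)(\kappa)$, with $f_\nu\colon\kappa\to V_\kappa$ in $V$. By (2), $N_{\zeta+1}[G]$ contains $\langle f_\nu\mid\nu<\lambda\rangle$, and from this it computes the sequence.

(4) The $m$th model of the iteration is the ultrapower of $V$ by a $\kappa$-complete ultrafilter $F_m$ on $\kappa^m$. Here $F_{m+1}$ is the $F_m$-sum of normal measures $u(x)$ on cardinals $\leq\kappa$, where $[u]_{F_m}$ is the next measure used. After changing $u$ on a null set, those $u(x)$ that live on $\kappa$ have orders bounded below $\lambda^+$. This follows from $\kappa$-completeness if $\lambda<\kappa$, and from the regularity of $\kappa^+$ if $\lambda=\kappa$. So $u$, and inductively $F_{m+1}$, lies in $M_\zeta$ for all large $\zeta$. The ultrafilter in question is the image of the last $F_m$ under a map in $H(\kappa^+)$.
\end{proof}

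\subsection{Proving the Capturing Lemma}

\begin{setup}
Fix $W\in\UU$ in $V[G]$, with ultrapower $j\colon V[G]\to M[H]$, where $H=j(G)$. By Theorem~\ref{thm:K}, $j\rest V\colon V\to M$ is an iteration. Put $H_\beta=H\cap j(\PP)_\beta$. For $a\in j(V_\kappa)$ let
$$Y_a=\{j(f)(a)\mid f\in V,\ \dom(f)=V_\kappa\}\prec M.$$
Here and below, $V_\kappa$ is computed in $V$.
\end{setup}

Lemma~\ref{lem:support}, applied to $(a,\beta)$, and Lemma~\ref{lem:interval} give the following.
\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{For each $a$ and each limit $\beta\leq j(\kappa)$ there is $\gamma<\beta$ such that every $*$-dense subset of $j(\PP)_{[\gamma,\beta)}$ definable in $M$ from $\beta$, $\gamma$ and members of $Y_a$ contains $j(p)\rest[\gamma,\beta)$ for some $p\in G$.}
\end{equation}
This will handle the limit steps of an induction on $\beta$. The successor steps need a uniform version of Lemma~\ref{lem:Q}(2), proved in \S\ref{sec:key}.

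\begin{lemma}[Uniform tails]\label{lem:tails}
Let $\beta\geq\kappa$ be an active stage of $j(\PP)$, with tower $c$ of height $\delta$ and branch $b$, and suppose $\beta\in Y_a$. There is $\xi_0<\delta$ such that $b\rest\xi\in A$ for all $\xi\in(\xi_0,\delta)$ and all $c$-large sets of nodes $A$ with a $j(\PP)_\beta$-name in $Y_a$.
\end{lemma}

\begin{cor}\label{cor:stem}
For every stage $\beta\geq\kappa$ of $j(\PP)$ and every $a$ there is $\sigma\in\QQ_\beta$ with the following property. A $j(\PP)_{\beta+1}$-statement $\varphi$ with parameters in $Y_a$ holds in $M[H_{\beta+1}]$ if and only if some direct extension of $\sigma$ forces it over $M[H_\beta]$.
\end{cor}

\begin{proof}
If $\beta$ is not active, let $\sigma$ be the one-point option. Otherwise enlarge $a$ so that $Y_a$ contains $\beta$ and a name for $c$. Take $\xi_0$ from Lemma~\ref{lem:tails}, and let $\sigma$ be the weakest condition with root $b\rest\xi_0$.

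Given $\varphi$, let $A$ be the set of $t\in\beta^{<\delta}$ such that, for all sufficiently large $\eta<\lh(t)$, the node $t\rest\eta$ accepts $\varphi$ if and only if $t$ does. This set has a name in $Y_a$, and it is $c$-large by Lemma~\ref{lem:Q}(3),(4) and \eqref{eq:segments}. By induction on $\xi\geq\xi_0$, it follows that $b\rest\xi$ accepts $\varphi$ if and only if $b\rest\xi_0$ does. Finally, some condition in the generic filter decides $\varphi$ and has root $b\rest\xi$ with $\xi\geq\xi_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:capture}]
Let $\mathcal F$ be the set of functions $f\colon V_\kappa\to\mathcal P(\PP)$ in $N_0$. We prove by induction on $\beta\leq j(\kappa)$ that for each $a\in j(V_\kappa)$ there is a captured set $S_{\beta,a}$ such that
$$f\in S_{\beta,a}\iff j(f)(a)\text{ meets }H,\qquad\text{for all }f\in\mathcal F\text{ with }j(f)(a)\s j(\PP)_\beta.$$
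The functions defined below take the value $\varnothing$ at arguments of the wrong form.

\smallskip
\underline{Case $\beta=0$.} Here $j(f)(a)$ meets $H$ if and only if $a\in j(\{x\mid\varnothing\in f(x)\})$. The $V$-ultrafilter derived from $a$ is captured, by Lemmas~\ref{lem:support} and~\ref{lem:basic}(4), and it determines $S_{0,a}$.

\smallskip
\underline{Case $\beta$ a limit, or $0<\beta\leq\kappa$.} There is $\gamma<\beta$ such that, whenever a set $j(f)(a)\s j(\PP)_\beta$ meets $H$, this is forced by $u\cup j(p)\rest[\gamma,\beta)$ for some $u\in H_\gamma$ and $p\in G$. If $\beta\leq\kappa$ take $\gamma=0$, since $H_\kappa=G$. Otherwise use \eqref{eq:cover} and Lemma~\ref{lem:prikry}. For $p\in\PP$ put
$$f_p(x,\nu)=\{u\in\PP_\nu\mid u\cup p\rest[\nu,\kappa)\forces\dot G\text{ meets }f(x)\}.$$
The map $(f,p)\mapsto f_p$ belongs to $N_0$. Moreover, $j(f)(a)$ meets $H$ if and only if $j(f_p)(a,\gamma)$ meets $H$ for some $p\in G$. So we may take
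$$S_{\beta,a}=\{f\in\mathcal F\mid\exists p\in G\ (f_p\in S_{\gamma,(a,\gamma)})\}.$$

\underline{Case $\beta=\gamma+1>\kappa$.} If $\gamma$ is not a stage, then $j(\PP)_\beta=j(\PP)_\gamma$. Otherwise let $\dot\sigma$ name the condition that Corollary~\ref{cor:stem} gives for $\gamma$ and $a$. Let $f^*(x,\nu,\tau)$ be the set of $u\in\PP_\nu$ such that $u\cup\{(\nu,\tau')\}$ forces that $\dot G$ meets $f(x)$, for some name $\tau'$ for a direct extension of $\tau$. The map $f\mapsto f^*$ belongs to $N_0$, and by the choice of $\dot\sigma$ we may take
$$S_{\beta,a}=\{f\in\mathcal F\mid f^*\in S_{\gamma,(a,\gamma,\dot\sigma)}\}.$$

This completes the induction. Each $X\s\kappa$ in $V[G]$ has a name $\dot X\in N_0$. Put $f_{\dot X}(\xi)=\{p\in\PP\mid p\forces\check\xi\in\dot X\}$. Then $X\in W$ if and only if $f_{\dot X}\in S_{j(\kappa),[\id]_W}$. So $W$ is captured.
\end{proof}

\subsection{Proving the lemma on uniform tails}\label{sec:key}

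\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Since $b$ singularizes $\beta$ and $\kappa$ is regular in $M[H]$, we have $\beta>\kappa$. Names for sets of nodes may be taken in $j(V_\kappa)$. Given such a name $\dot A$, a condition $q\in j(\PP)_\beta$ and a stage $\nu<\beta$, define in $M[H_\nu]$
$$\dot A(q,\nu)=\{\dot x^{H_\nu}\mid\dot x\in V_\nu^M\text{ is a name},\ \exists u\in H_\nu\ (u\cup q\rest[\nu,\beta)\forces\dot x\in\dot A)\}.$$
If $q\in H$, this is a subset of $A=\dot A^{H_\beta}$.

\begin{claim}
For each such $\dot A\in Y_a$ there are $q\in H_\beta\cap Y_a$ and a club $C\s\beta$ in $Y_a$ such that, for all active $\nu\in C$, every node of $c_\nu$ that lies in $A$ lies in $\dot A(q,\nu)$.
\end{claim}

\begin{proof}[Proof of claim]
For $\rho<\beta$, let $D_\rho\s j(\PP)_{(\rho,\beta)}$ consist of the conditions reducing all statements $\dot x\in\dot A$, with $\dot x\in V_\rho^M$, to $\rho+1$. It is $*$-dense by Lemma~\ref{lem:prikry} and closure. By Lemma~\ref{lem:fusion} and \eqref{eq:cover} there is $p\in G$ such that $q=j(p)\rest\beta$ satisfies $q\rest(\rho,\beta)\in D_\rho$ on a club of $M$. Since $q\in Y_a$, there is such a club in $Y_a$. Let $C$ be the set of its limit points.

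A node of $c_\nu$, for active $\nu\in C$, has a name $\dot x\in V^M_\rho$ for some $\rho<\nu$ in the club. The statement $\dot x\in\dot A$ is then decided, necessarily correctly, by $u\cup q\rest(\rho,\beta)$ for some $u\in H_{\rho+1}$.
\end{proof}

For $c$-large $A$ put $e(A)=\sup\{\xi<\delta\mid b\rest\xi\notin A\}$. By Lemma~\ref{lem:Q}(2), $e(A)<\delta$. Suppose that the lemma fails. Then these ordinals, for $A$ named in $Y_a$, are cofinal in $\delta$.

In $V$, enumerate the functions from $V_\kappa$ to $V_\kappa$ as $\langle f_\epsilon\mid\epsilon<\kappa^+\rangle$. The sets $Z_\rho=\{j(f_\epsilon)(a)\mid\epsilon<\rho\}$, for $\rho<\kappa^+$, form a continuous chain with union $Y_a\cap j(V_\kappa)$. Each belongs to $M$ and has size at most $\kappa$ there, as one sees by listing its functions in a $\kappa$-sequence and applying $j$. Since $\kappa^+$ is regular in $V[G]$, we can close off to find $Z=Z_\rho$ with the following properties, where $\mathcal A$ is the family of $c$-large sets of nodes named in $Z$.
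\begin{enumerate}
\item[(i)] If $\dot A\in Z$ names $A\in\mathcal A$, then $Z$ contains $q$ and $C$ as in the claim, and a name for $R(A,C)$. As $c$ is reflecting, $R(A,C)\in\mathcal A$.
\item[(ii)] The supremum $\xi=\sup_{A\in\mathcal A}e(A)$ is not attained, and $\sup\ran(b\rest\xi)>\kappa$.
\end{enumerate}

In $M[H_\beta]$ the family $\mathcal A$ has size at most $\kappa<\beta$. So $\bigcap\mathcal A$ is $c$-large, and $\xi<\delta$. By (ii), the node $t=b\rest\xi$ has limit length and belongs to every member of $\mathcal A$. Let $\nu=\sup\ran(t)$. For $\dot A$, $q$, $C$ as in (i) we have $t\in R(A,C)$. This means that $\nu\in C$ is active, $t=b_\nu$, and $A$ has a $c_\nu$-large subset in $M[H_\nu]$. By the claim, $\dot A(q,\nu)$ is a $c_\nu$-large subset of $A$.

Now the family of all sets $\dot A(q,\nu)$ with $\dot A,q\in Z$ belongs to $M[H_\nu]$, and has size at most $\kappa<\nu$ there. So the intersection of its $c_\nu$-large members is a $c_\nu$-large subset of $\bigcap\mathcal A$. By Lemma~\ref{lem:Q}(2) at stage $\nu$, we get $t\rest\eta\in\bigcap\mathcal A$ for all sufficiently large $\eta<\xi$. This contradicts the definition of $\xi$.
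\end{proof}

\begin{remark}\label{rem:easy}
Reflection is needed only for $\lambda=\kappa$. If $\lambda<\kappa$, one may instead let the lottery range over all towers of limit height at most $\lambda$. Then a single $Z_\rho$ would name sets $A$ with $e(A)$ cofinal in $\delta$, although $\bigcap\mathcal A$ is $c$-large. This already proves Lemma~\ref{lem:tails}.
\end{remark}

\section{Directedness from $o(\kappa)=\lambda^+$}\label{sec:upper}

\begin{lemma}\label{lem:limit}
In $V[G]$, every captured reflecting tower $c$ on $\kappa$ of limit height $\delta$ extends to a captured reflecting tower of height $\delta+1$.
\end{lemma}

\begin{proof}
Say $c\in N_\zeta[G]$, and write $i=j_\zeta$. By Lemma~\ref{lem:basic}(2), $M_\zeta[G]$ agrees that $c$ is a reflecting tower and computes $\QQ(c)$ correctly. So $\QQ(c)$ is a summand at stage $\kappa$ of $i(\PP)$. For $g\s\QQ(c)$ generic over $V[G]$, let
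$$D_g=\{X\in\mathcal P(\kappa^\delta)^{V[G]}\mid H_g\forces\dot b_\kappa\in i(\dot X)\}.$$
With $\dot D$ a $\QQ(c)$-name for this set, define
$$W_{s,\delta}=\{X\s\kappa^\delta\mid s\text{ accepts }\check X\in\dot D\}.$$

By Lemma~\ref{lem:lift} and Lemma~\ref{lem:Q}(1),(4), this is a $\kappa$-complete ultrafilter. It concentrates on extensions of $s$, because $s$ has a name $\dot s=i(\dot s)$ in $V_\kappa$, and $H_g\forces\dot s\s\dot b_\kappa$ whenever $s$ lies on the branch of $g$. The new instances of Definition~\ref{def:tower}(2) are exactly Lemma~\ref{lem:Q}(3). So we have a tower.

The model $M_{\zeta+1}$ computes $i\rest M_{\zeta+1}$ and has names for all subsets of $\kappa^\delta$. Hence the definition can be carried out in $M_{\zeta+1}[G]$, and the new tower is captured.

For reflection, let $A$ be large for the new tower, let $C\in V$ be club, and put $R=R(A,C)$. Since $c$ is reflecting, $R$ is $c$-large. It remains to show that $H_g\forces\dot b_\kappa\in i(\dot R)$ for every $g$. Apply Lemma~\ref{lem:lift} to this statement, to $i(\dot R)=R(i(\dot A),i(C))$, and to the statements $\dot x\in i(\dot A)$ for names $\dot x\in V_\kappa$. In $M_\zeta[H']$, the stage $\kappa\in i(C)$ is active with tower $c$, and $i(\dot A)^{H'}$ includes the $c$-large set $A\in M_\zeta[G]$. So $b_\kappa\in i(\dot R)^{H'}$, as required.
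\end{proof}

\begin{theorem}\label{thm:upper}
Assume \eqref{H}, $V=\K$ and $o(\kappa)=\lambda^+$, where $\omega\leq\lambda\leq\kappa$. Then $\PP$ preserves $\lambda$, $\lambda^+$ and the measurability of $\kappa$, and forces that $\langle\UU,\rk\rangle$ is $\lambda^+$-directed.
\end{theorem}

\begin{proof}
Preservation is Lemma~\ref{lem:basic}(1). Work in $V[G]$ and let $\langle D_\xi\mid\xi<\lambda\rangle$ be members of $\UU$. They are captured, by Lemma~\ref{lem:capture}. For $\xi\leq\lambda$ with $\xi<\kappa$ we build captured reflecting towers of height $\xi+1$, each extending the earlier ones. The tower of height $1$ is empty.

Given the tower of height $\xi+1$, and $t\in\kappa^\xi$, let $W_{t,\xi+1}$ be the image of $D_\xi$ under $\nu\mapsto t^\frown\langle\nu\rangle$. For shorter $s$, let $W_{s,\xi+1}$ be the $W_{s,\xi}$-limit of these. The result is a tower, by associativity of limits, and it is captured. It is reflecting because $R(A,C)$ contains all nodes of successor length.

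At a limit $\xi$, the union of the earlier towers is a reflecting tower of height $\xi$. It is captured by Lemma~\ref{lem:basic}(3), so Lemma~\ref{lem:limit} applies.

For $\xi<\mu$, the map $t\mapsto t(\xi)$ projects $W_{\varnothing,\mu}$ onto $D_\xi$. If $\lambda<\kappa$, then $W_{\varnothing,\lambda}$ is the required upper bound. If $\lambda=\kappa$, take the $D_0$-limit of $\langle W_{\varnothing,\mu}\mid0<\mu<\kappa\rangle$. It is a $\kappa$-complete ultrafilter on $\kappa^{<\kappa}$, and the same maps project it onto every $D_\xi$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Assume \eqref{H}. If $\kappa$ is measurable, $\omega\leq\lambda\leq\kappa$ and $\langle\UU,\rk\rangle$ is $\lambda^+$-directed, then $o^\K(\kappa)\geq\lambda^+$.
\end{theorem}

\begin{setup}
We no longer assume $V=\K$. Let $j\colon V\to M$ be the ultrapower by some $E\in\UU$. Then $j\rest\K\colon\K\to\K^M$ is a normal iteration, with models $\K_\alpha$ and maps $j_{\alpha,\beta}$; put $j_\alpha=j_{0,\alpha}$. Step $\alpha$ uses a measure $\mathcal U_\alpha$ on $\kappa_\alpha$, of order $\zeta_\alpha$ in $\K_\alpha$. Thus $\K^M$ has the same subsets of $\kappa_\alpha$ as $\K_\alpha$, and its normal measures on $\kappa_\alpha$ are those of order less than $\zeta_\alpha$. Call $\eta$ \emph{closed} if $\eta\in j(C)$ for every club $C\s\kappa$ in $\K$.
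\end{setup}

\begin{lemma}\label{lem:closed}\hfill
\begin{enumerate}
\item If $\eta$ is closed, then $\eta=\kappa_\alpha=j_\alpha(\kappa)$ for some $\alpha$.
\item Let $\langle\kappa_{\alpha_n}\mid n<\omega\rangle$ be an increasing sequence of closed ordinals, and let $\alpha=\sup_n\alpha_n$. Then $\sup_n\kappa_{\alpha_n}=\kappa_\alpha$ is closed, and $j_{\alpha_n,\alpha}(\zeta_{\alpha_n})<\zeta_\alpha$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\K_\alpha$ be the model reached after all steps with critical point below $\eta$. Every ordinal below $j_\alpha(\kappa)$ has the form $j_\alpha(f)(s)$, with $f\colon\kappa^n\to\kappa$ in $\K$ and $s\in\eta^n$. As $\eta$ is closed, $j_\alpha(f)(s)\leq j(f)(s)<\eta$. So $j_\alpha(\kappa)\leq\eta<j(\kappa)$. The rest of the iteration therefore moves $j_\alpha(\kappa)$, and $\eta\leq\kappa_\alpha\leq j_\alpha(\kappa)$.

(2) Since $M$ is closed under $\omega$-sequences, the supremum is below $j(\kappa)$. So it is closed, and by (1) it equals $\kappa_\alpha$. Suppose that the inequality fails infinitely often. Passing to a subsequence, we have $\mathcal U_\alpha=j_{\alpha_n,\alpha}(\mathcal V_n)$, where $\mathcal V_n$ is a measure on $\kappa_{\alpha_n}$ of order at most $\zeta_{\alpha_n}$. For $X\s\kappa_\alpha$ in $\K_\alpha$ and all large $n$ we have $X=j_{\alpha_n,\alpha}(X\cap\kappa_{\alpha_n})$, and so
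$$X\in\mathcal U_\alpha\iff X\cap\kappa_{\alpha_n}\in\mathcal V_n.$$
If $\mathcal V_n=\mathcal U_{\alpha_n}$, the right side says that $\kappa_{\alpha_n}\in X$. Otherwise $\mathcal V_n\in\K^M$. By the closure of $M$, it follows that $\mathcal U_\alpha\in M$.

Next, $\Ult(\K^M,\mathcal U_\alpha)$ is well-founded. To see this, copy the iteration from $\K_\alpha$ to $\K^M$ along $j_{\alpha,\alpha+1}$. The result is an iteration of $\K_{\alpha+1}$, so its last model is well-founded. The final copy map $\pi$, defined on $\K^M$, agrees with $j_{\alpha,\alpha+1}$ on subsets of $\kappa_\alpha$, as all the critical points copied are at least $\kappa_\alpha$. So $[f]\mapsto\pi(f)(\kappa_\alpha)$ embeds the ultrapower into that model.

By Theorem~\ref{thm:K}(2) in $M$, we get $\mathcal U_\alpha\in\K^M$, a contradiction.
\end{proof}

The choice of least seeds in the next proof is taken from \cite[Theorem~4.1]{HP26}.

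\begin{lemma}\label{lem:blocks}
Suppose that $D\in\UU$ and $D^n\rk E$ for all $n$. Let $\mathcal G$ be a family of at most $\kappa$ functions $f\colon\kappa\to\kappa$ with $[f]_D\geq\kappa$. There are an ordinal $\eta$ and seeds $a_n$ for $D$ via $j$ such that, for each $f\in\mathcal G$, the sequence $\langle j(f)(a_n)\mid n<\omega\rangle$ is strictly increasing with supremum $\eta$.
\end{lemma}

\begin{proof}
Choose $\pi,h\colon\kappa\to\kappa$ with $\kappa=[\pi]_D\leq[f]_D\leq[h]_D$ for all $f\in\mathcal G$. It suffices to arrange that $j(h)(a_n)<j(\pi)(a_{n+1})$. The coordinates $a'_0,\dots,a'_m$ of any seed for $D^{m+1}$ satisfy these inequalities. Choose the $a_n$ successively, subject to the inequalities, with $j(h)(a_n)$ as small as possible. By induction on $n$, the seed $a_n$ exists and $j(h)(a_n)\leq j(h)(a'_n)$ for every such tuple with $m\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
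In $\K$ fix canonical functions $\langle h_\zeta\mid\zeta<\kappa^+\rangle$, so that $h_\zeta$ represents $\zeta$ in every normal ultrapower on $\kappa$. Say that $W\in\UU$ \emph{reaches $\zeta$} if it contains all clubs of $\K$ and the set $\{\nu\mid o^\K(\nu)\geq h_\zeta(\nu)\}$.

For closed $\kappa_\alpha$ we have $j(h_\zeta)(\kappa_\alpha)=j_\alpha(\zeta)$. So an ordinal is a seed for an ultrafilter reaching $\zeta$ exactly when it is a closed $\kappa_\alpha$ with $\zeta_\alpha\geq j_\alpha(\zeta)$. In that case $\zeta<o^\K(\kappa)$, because $\zeta_\alpha<j_\alpha(o^\K(\kappa))$. It therefore suffices to show, by induction, that every $\zeta<\lambda^+$ is reached by some $W_\zeta$.

Any normal measure reaches $0$. Let $\zeta>0$. If $\cf^\K(\zeta)=\kappa$, fix an increasing cofinal $e\colon\kappa\to\zeta$ in $\K$, and let $F$ be the $W_0$-sum of $\langle W_{e(x)}\mid x<\kappa\rangle$. By directedness, choose $D$ above all $W_\xi$ for $\xi<\zeta$, and above $F$ if it is defined. Then choose $E$ above all $D^n$.

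Apply Lemma~\ref{lem:blocks} to the projections from $D$ to the $W_\xi$ and to the two coordinates of $F$. For each $\xi<\zeta$, the resulting $\eta$ is the supremum of an increasing $\omega$-sequence of seeds for $W_\xi$. By Lemma~\ref{lem:closed}, $\eta=\kappa_\alpha$ is closed and $\zeta_\alpha>j_\alpha(\xi)$ for all $\xi<\zeta$. If $\zeta$ is a successor or $\cf^\K(\zeta)<\kappa$, this gives $\zeta_\alpha\geq j_\alpha(\zeta)$.

If $\cf^\K(\zeta)=\kappa$, we also have seeds $(x_n,\eta_n)$ for $F$ with both coordinates increasing to $\eta$. By the definition of $F$, each $\eta_n$ is a closed ordinal $\kappa_{\alpha_n}>x_n$, and $\zeta_{\alpha_n}\geq j_{\alpha_n}(e)(x_n)$. Lemma~\ref{lem:closed}(2) gives $\zeta_\alpha>j_\alpha(e)(x_n)$ for all large $n$. The $x_n$ are cofinal in $\eta=j_\alpha(\kappa)$, so again $\zeta_\alpha\geq j_\alpha(\zeta)$.

In either case the ultrafilter derived from $\eta$ reaches $\zeta$.
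\end{proof}

\begin{proof}[Proof of the Main Theorem]
As usual we may assume \eqref{H}. If it fails, truncating the measure sequence of Mitchell's model for $o(\alpha)=\alpha^{++}$ gives a model of \eqref{H} and $(\beth)$. Under \eqref{H}, each of $(\aleph)$ and $(\beth)$ implies $o^\K(\kappa)\geq\lambda^+$, by Theorems~\ref{thm:lower} and~\ref{thm:K}(3) respectively. Then $\K$, or its ultrapower by the measure on $\kappa$ of order $(\lambda^+)^\K$, satisfies \eqref{H}, $V=\K$ and $(\beth)$. By Theorem~\ref{thm:upper}, a generic extension of this model satisfies $(\aleph)$.
\end{proof}

\begin{cor}\label{cor:false}
If $\kappa$ is measurable and $\langle\UU,\rk\rangle$ is $\kappa^+$-directed, then there is a transitive set model of $\mathrm{ZFC}$ with a measurable cardinal $\alpha$ such that $o(\alpha)=\alpha$.
\end{cor}

\begin{proof}
Some inner model $N$ has a cardinal $\mu$ with $o(\mu)>\mu$, either because \eqref{H} fails or by Theorem~\ref{thm:lower}. A measure on $\mu$ of order $\mu$ concentrates on measurables $\alpha$ with $o(\alpha)=\alpha$. So $V_\mu^N$ is as required.
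\end{proof}

\begin{remark}
By G\"odel's second incompleteness theorem, $\kappa^+$-directedness is therefore strictly stronger than $o(\kappa)=\kappa$. The step of \cite[Theorem~7.1]{HP26} that is unavailable when $o(\kappa)=\kappa$ is the choice of an ordinal below $o(\kappa)$ bounding the orders used in a code. The iteration that applies $U_0$ and then the measure of order $\kappa$ on $j_0(\kappa)$ has no such bound. The corresponding point in our proof is Lemma~\ref{lem:basic}(4).
\end{remark}

\section{Open problems}\label{sec:open}

Remark~\ref{rem:easy} suggests that the forcing might be simplified further.

\begin{question}
Does Theorem~\ref{thm:upper} hold for $\lambda=\kappa$ if the lottery ranges over all towers of limit height, reflecting or not?
\end{question}

Our towers have height below $\kappa$, and they handle families of at most $\kappa$ ultrafilters. The next case was raised, in terms of the Gluing Property, in \cite[\S9]{HP26}.

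\begin{question}[Hayut--Poveda]
How strong is the $\kappa^{++}$-directedness of $\langle\UU,\rk\rangle$?
\end{question}

\begin{thebibliography}{HP26}

\bibitem[BU17]{BU} O.~Ben-Neria and S.~Unger, \emph{Homogeneous changes in cofinalities with applications to HOD}, J. Math. Log. \textbf{17} (2017), 1750007.

\bibitem[FM09]{FM} S.-D.~Friedman and M.~Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009).

\bibitem[Git86]{G86} M.~Gitik, \emph{Changing cofinalities and the nonstationary ideal}, Israel J. Math. \textbf{56} (1986).

\bibitem[Git88]{G88} M.~Gitik, \emph{On the Mitchell and Rudin-Keisler orderings of ultrafilters}, Ann. Pure Appl. Logic \textbf{39} (1988).

\bibitem[Git93]{G93} M.~Gitik, \emph{On measurable cardinals violating the continuum hypothesis}, Ann. Pure Appl. Logic \textbf{63} (1993).

\bibitem[Git10]{G10} M.~Gitik, \emph{Prikry-type forcings}, Handbook of Set Theory, Springer, 2010.

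\bibitem[GK21]{GK} M.~Gitik and E.~Kaplan, \emph{Non-stationary support iterations of Prikry forcings and restrictions of ultrapower embeddings to the ground model}, arXiv:2109.10618.

\bibitem[Ham00]{Ham} J.~D.~Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic \textbf{101} (2000).

\bibitem[HP22]{HP22} Y.~Hayut and A.~Poveda, \emph{The gluing property}, arXiv:2212.03333.

\bibitem[HP26]{HP26} Y.~Hayut and A.~Poveda, \emph{The directedness of the Rudin-Keisler order at measurable cardinals}, arXiv:2601.10614.

\bibitem[Kap26]{Kap} E.~Kaplan, \emph{Preserving abstract comparison principles by forcing over canonical inner models}, arXiv:2609.06803.

\bibitem[Mit84]{M84} W.~J.~Mitchell, \emph{The core model for sequences of measures. I}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984).

\bibitem[Mit10]{M10} W.~J.~Mitchell, \emph{Beginning inner model theory} and \emph{The covering lemma}, Handbook of Set Theory, Springer, 2010.

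\end{thebibliography}

\end{document}
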